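\documentclass[pra,twocolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Exact Constraints on the Anisotropy-Induced Spin Relaxation of Ultracold Dysprosium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Collisions between dysprosium atoms are governed by anisotropic dispersion
and magnetic dipole-dipole forces that couple a large number of channels.
The resulting spin relaxation is usually described by absorption models,
first-order perturbation theory, or coupled-channel calculations with adjusted
potentials. Here, we derive relations that hold to all orders in both
anisotropies and do not depend on the form of the short-range potential. We show that
the loss rate coefficient in the highest Zeeman sublevel and the scattering
length in the lowest sublevel are boundary values of one analytic function of
magnetic field. They obey a dispersion relation, and a sum rule fixes the
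integrated loss plus the strengths of all Feshbach resonances in terms of the
anisotropy. We also find upper bounds on the field-averaged loss at any
collision energy, one of which needs only elastic scattering data. We finish
with the weak-field limit. There the Born rate is asymptotically exact, and we
obtain its complete first correction, which contains a new universal length of
$28.6\,a_0$ for $^{164}$Dy. The scattering length of this isotope has a cusp
$26.8\,a_0\sqrt{B/{\rm G}}$ at zero field.
\end{abstract}

\maketitle

\section{Introduction}

Magnetic lanthanide atoms have a partially filled 4f shell beneath a closed
6s shell. In dysprosium it gives the $^5{\rm I}_8$ ground state an angular
momentum $j=8$ and a magnetic moment close to $10\mu_B$. Both the dispersion
and the magnetic dipole-dipole interaction then depend on the orientation of
the atoms. These anisotropies produce a dense spectrum of Feshbach resonances
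in the lowest Zeeman sublevel \cite{Petrov2012,Maier2015} and fast spin
relaxation in the higher ones \cite{Lu2010,Burdick2015}.

Kotochigova and Petrov \cite{KP} found that the 153 dispersion coefficients of
Dy$_2$ have a spread $\Delta C_6=25$ a.u.\ and proposed this anisotropy as a
cause of the observed loss. They estimated the loss with two separate
single-channel models. For the dispersion force they used a universal model,
in which all flux that reaches short range is absorbed (see also
Ref.~\cite{Idziaszek2010}). For the magnetic force they used the Born
approximation \cite{Hensler2003}. Neither model has a controlled error, and
neither lets the two forces act together.

Later calculations gave $\Delta C_6=188$ a.u.\ \cite{Maier2015} and 14 to 22
a.u.\ \cite{Li2017,Karam2026}. Recent spectroscopy is reproduced by a small
anisotropy but does not exclude a large one \cite{Veschambre2026}.
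Coupled-channel models must be calibrated at short range and are hard to
converge \cite{Karam2026,Veschambre2026}. Analytical theories of the relaxation
now include distorted waves \cite{Pasquiou2010,Barral2023,Lecomte2025} but
remain of first order in the spin-changing force. Burdick {\it et al.}\
\cite{Burdick2015} left open the role of higher Born orders and of the
electrostatic anisotropy. Separately, the background scattering lengths of Er
and Dy were found to drift with magnetic field, which has been explained
by second-order coupling to higher Zeeman levels
\cite{Patscheider2022,Veschambre2026}.

In this paper we replace the two loss models, for atoms in the stretched
state, by exact statements about the full coupled-channel problem. Our main
result is the dispersion relation (\ref{disp}) with its sum rule (\ref{sum}).
It shows that the drift of the scattering length and the spin relaxation
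determine each other. The bounds (\ref{bound1}) and (\ref{bound2}) extend this
connection to finite collision energy. Equation~(\ref{betalow}) gives the
weak-field loss rate through the first correction to the Born formula, with
all orders of both forces included. To our knowledge these relations are new.

The tools are classical. We use Feshbach's projection method
\cite{Feshbach1958} and the positivity arguments behind sum rules for passive
systems \cite{Fano1950,Bernland2011}, with magnetic field in the role usually
played by frequency. Continuation to complex field has recently been used to
average dense Feshbach spectra \cite{Dense}. The additional step here is that
the continuation ends, at negative field, on a different and measurable
collision process.

The paper is organized as follows. Section~\ref{forces} sets up the Hamiltonian
and its spin-changing matrix elements. In Section~\ref{exact} we derive the
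dispersion relation and the bounds. Section~\ref{weak} treats weak fields. In
Section~\ref{rates} we give numbers for Dy and compare with the earlier models.

\section{Anisotropic forces between spin-polarized Dy atoms}\label{forces}

\subsection{One Hamiltonian for both stretched states}

We consider a bosonic isotope, which has no nuclear spin. Let
$\chi=|j\,j\rangle|j\,j\rangle$ be the state with both angular momenta along
$z$. The operator $N=2j-j_{1z}-j_{2z}$ counts spin flips, and $P_n$ projects on
$N=n$. We measure energies from the threshold of $\chi$ and multiply them by
$2m_r/\hbar^2$, where $m_r$ is the reduced mass. The Hamiltonian is then
\begin{equation}
H(x)=-\nabla^2+U(\vec R)+xN .
\label{H}
\end{equation}
Define $b=2m_rg_j\mu_B/\hbar^2$, with $g_j=1.24159$. A field of strength $B$
along $-z$ gives $x=bB$, and $\chi$ is the lowest Zeeman state, $m=-j$. A
field along $+z$ gives $x=-bB$, and $\chi$ is the highest state, $m=+j$.
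Everything below rests on the fact that $N\ge1$ on all states orthogonal to
$\chi$.

The matrix $U(\vec R)$ contains all Born-Oppenheimer potentials and the
magnetic dipole-dipole interaction. We assume that it is Hermitian,
independent of field, and invariant under joint rotations, inversion, and
exchange of the spins. We take it to be bounded, so the repulsive wall is cut
at an arbitrarily large height. At large separation
\begin{gather}
U=-3d\,\Theta(\hat R)/R^3+O(R^{-5}),\label{tail}\\
\Theta(\hat R)=(\vec\jmath_1\cdot\hat R)(\vec\jmath_2\cdot\hat R)
-\tfrac13\,\vec\jmath_1\cdot\vec\jmath_2 ,\nonumber
\end{gather}
where $d=\mu_0(g_j\mu_B)^2m_r/(2\pi\hbar^2)$. The remainder includes the
quadrupole-quadrupole and dispersion forces and need not be weak. All
operators are restricted to states with the symmetry of the incoming wave. In
particular, wave functions are even in $\vec R$.

\subsection{Spin-changing matrix elements}

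With $Q=1-P_0$, we define
\begin{equation}
U_P=\chi^\dagger U\chi,\quad W=QU\chi,\quad w=W^\dagger N^{-1}W .
\end{equation}
Here $U_P$ is the potential for frozen spins and $W$ is the coupling that
flips them. The function $w(\vec R)\ge0$ will measure the anisotropy.

Let $\theta$ be the polar angle of $\hat R$ and set the azimuth $\varphi$ to
zero. For other azimuths the component with $n$ flips gains a factor
$e^{in\varphi}$. For one atom, $\vec\jmath\cdot\hat R$ has diagonal elements
$m\cos\theta$. Its elements between $m=j$ and $j-1$, and between $j-1$ and $j-2$,
are $\sqrt{j/2}\sin\theta$ and $\sqrt{j-1/2}\sin\theta$. Let $|1\rangle$ be the
symmetric state with one flip and $|2\rangle$ the state with both atoms in
$m=j-1$. Then $\Theta\chi=t_0\chi+t_1|1\rangle+t_2|2\rangle$, where, with
$\zeta=\cos^2\theta-1/3$,
\begin{align}
t_0&=j^2\zeta, & \Theta_{11}&=(j^2-3j/2)\,\zeta,\nonumber\\
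t_1&=j^{3/2}\cos\theta\sin\theta, & \Theta_{12}&=j^{1/2}(j-1)\cos\theta\sin\theta,\nonumber\\
t_2&=\tfrac12 j\sin^2\theta, & \Theta_{22}&=(j-1)^2\zeta .
\label{elements}
\end{align}

The dominant anisotropic dispersion term is \cite{Maier2015,Karam2026}
\[
-\frac{c}{R^6}\sum_{i=1,2}\Big[(\vec\jmath_i\cdot\hat R)^2-\frac{j(j+1)}{3}\Big],
\qquad c=\frac{m_r\Delta C_6}{\hbar^2j^2}.
\]
Where this term and the magnetic one describe the anisotropy, the same matrix
elements give
\begin{align}
w={}&j\cos^2\theta\sin^2\theta\left[\frac{3jd}{R^3}+\frac{(2j-1)c}{R^6}\right]^2\nonumber\\
&+\frac{\sin^4\theta}{8}\left[\frac{9j^2d^2}{R^6}+\frac{2j(2j-1)c^2}{R^{12}}\right].
\label{w}
\end{align}
The two forces therefore interfere in single spin flips. As a check, for $c=0$
and $j=8$ the angular average of $R^6w$ is $(459/320)(j^2d/3)^2$. This
reproduces the field-induced $1/R^6$ potential, $-w/x$, of
Ref.~\cite{Veschambre2026}. The derivations below do not rely on the truncated
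form (\ref{w}).

\section{Loss and elastic scattering in a magnetic field}\label{exact}

\subsection{Zero collision energy}

Let $X_\pm$ be the spaces of functions for which $(1+R)^{\pm5/4}f$ is square
integrable. The free Green function is
\[
G_0(x)=\sum_nP_n(-\nabla^2+nx)^{-1}.
\]
Its kernel in channel $n$ is $e^{-\kappa_nr}/(4\pi r)$, with
$r=|\vec R-\vec R'|$ and $\kappa_n=\sqrt{nx}$. We take ${\rm Im}\,x\le0$ and
${\rm Re}\,\kappa_n\ge0$. On the negative axis $\kappa_n=-i|\kappa_n|$, which
gives outgoing waves.

The kernel is bounded by $1/(4\pi r)$, and
$(1+R)^{-5/2}(1+R')^{-5/2}r^{-2}$ is integrable over $\vec R$ and $\vec R'$.
Hence $G_0$ is a compact operator from $X_+$ to $X_-$ and is norm-continuous in
$x$, also at $x=0$. By Eq.~(\ref{tail}), $U$ maps $X_-$ to $X_+$ and
$U\chi\in X_+$. The equation
\begin{equation}
\Psi_x=\chi-G_0(x)U\Psi_x,\qquad \Psi_x-\chi\in X_- ,
\label{LS}
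\end{equation}
thus has a unique solution, continuous in $x$, wherever $1+G_0U$ has no null
vector.

In this subsection and in Section~\ref{weak} we exclude two accidents. The
first is a null vector at some $x\le0$, that is, a resonance exactly at zero
field or a threshold state that fails to decay although its decay channels are
open. The second is a zero-energy resonance or bound state of $U_P$ alone.

The scattering length is
\begin{equation}
a(x)=\frac1{4\pi}\int\chi^\dagger U\Psi_x\,d^3R ,
\label{adef}
\end{equation}
where the angles are integrated first. For $x<0$ let $f_n$ be the outgoing
amplitude with $n$ flips, and put $F_x=U\Psi_x$. Since $U$ is Hermitian,
Eq.~(\ref{LS}) gives
\[
4\pi\,{\rm Im}\,a=-\langle F_x|{\rm Im}\,G_0|F_x\rangle
=-\sum_n|\kappa_n|\int|f_n|^2d\Omega .
\]
The $f_n$ are the limits of the amplitudes at small collision energy, because
$U\chi\cos(\vec k\cdot\vec R)\to U\chi$ in $X_+$. We define the loss rate
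coefficient by $\dot\rho=-\beta\rho^2$ for a noncondensed gas of density $\rho$
in $m=+j$, with both atoms lost in each inelastic collision. Including the
factor of two for identical bosons,
\begin{equation}
\beta(B)=-\frac{8\pi\hbar}{m_r}\,{\rm Im}\,a(-bB).
\label{beta}
\end{equation}

We now eliminate the entrance channel, rather than the closed channels as is
customary. Let $G_P(k)=(-\nabla^2+U_P-k^2-i0)^{-1}$. The frozen-spin solution at
zero energy is $\psi=1-G_P(0)U_P$. It is real and has a scattering length
$a_\infty$. The entrance component of $\Psi_x$ equals
$\psi-G_P(0)W^\dagger Q\Psi_x$. We insert this in the equation for $Q\Psi_x$
and multiply by $N^{-1/2}$ to find
\begin{equation}
[L(0)+x]\,N^{1/2}Q\Psi_x=-u,\qquad u=N^{-1/2}W\psi ,
\end{equation}
where, on the spin-flipped states,
\begin{align}
L(k)=N^{-1/2}\big[&-\nabla^2-k^2+QUQ\nonumber\\
&-WG_P(k)W^\dagger\big]N^{-1/2}.
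\label{L}
\end{align}
The same substitution in Eq.~(\ref{adef}) gives
$4\pi a=4\pi a_\infty+\langle W\psi|Q\Psi_x\rangle$, so that
\begin{equation}
a(x)=a_\infty-\frac1{4\pi}\langle u|[L(0)+x]^{-1}|u\rangle .
\label{resolvent}
\end{equation}

The field appears in Eq.~(\ref{resolvent}) only as a spectral parameter. Since
$W=O(R^{-3})$, the vector $u$ is square integrable and $WG_P(0)W^\dagger$ is a
compact Hermitian operator. Thus $L(0)$ is self-adjoint and bounded from below,
and by Weyl's theorem \cite{ReedSimon} its essential spectrum is $[0,\infty)$.
The spectral theorem gives
\[
a(x)=a_\infty-\int\frac{d\nu(\lambda)}{\lambda+x},
\]
with a positive measure $\nu$ of total weight $\|u\|^2/(4\pi)$.

The negative eigenvalues $\lambda=-bB_i$ locate the Feshbach resonances. They
are finite in number, because $1+G_0U$ is invertible near $x=0$. On
$[0,\infty)$ the continuity of $a$ up to the real axis implies
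$d\nu=-\pi^{-1}{\rm Im}\,a(-\lambda)\,d\lambda$. We combine this with
Eq.~(\ref{beta}), write $a(B)$ for the scattering length of the lowest sublevel,
and set $\mathcal K=8\pi^2\hbar/m_r$. The result is
\begin{equation}
a(B)=a_\infty-\sum_i\frac{s_i}{B-B_i}
-\frac1{\mathcal K}\int_0^\infty\frac{\beta(B')\,dB'}{B+B'} ,
\label{disp}
\end{equation}
with resonance strengths $s_i\ge0$. For an isolated resonance, $s_i$ is the
product of its width and the local background scattering length. The total
weight of $\nu$ gives the sum rule
\begin{equation}
\sum_is_i+\frac1{\mathcal K}\int_0^\infty\beta\,dB
=\frac1{4\pi b}\int w\,\psi^2\,d^3R .
\label{sum}
\end{equation}

Equation~(\ref{disp}) shows that $a(B)$ on any interval determines $\beta$ at
all fields by analytic continuation. It also shows that the background left
after removing all poles is increasing and concave. Equation~(\ref{sum}) is the
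exact link between anisotropy and loss. Its right side involves only the
frozen-spin wave function and, through Eq.~(\ref{w}), a quadratic form in $d$
and $\Delta C_6$. Resonances and loss share this fixed total.

\subsection{Finite collision energy}

We next take $E=\hbar^2k^2/(2m_r)>0$. Let $\alpha$ label the even partial waves
$(\ell,m_\ell)$, and let $\psi_\alpha$ be the frozen-spin scattering states,
normalized to a delta function in $k^2$. Their scattering matrix is $S_\infty$.
Define $Z|\alpha\rangle=N^{-1/2}W\psi_\alpha$. Since
${\rm Im}\,G_P=\pi\sum_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$, the
anti-Hermitian part of Eq.~(\ref{L}) is ${\rm Im}\,L(k)=-\pi ZZ^\dagger$. Hence
$\mathcal G=[L(k)+x]^{-1}$ exists and is analytic for ${\rm Im}\,x<0$.

The two-potential formula \cite{Feshbach1958} gives the block of the scattering
matrix that leaves the spins unchanged,
\begin{equation}
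S(x)=S_\infty\left[1+2\pi i\,Z^\dagger\mathcal GZ\right].
\label{S}
\end{equation}
The physical matrix is its boundary value on the real axis. From
$\mathcal G-\mathcal G^\dagger
=2i\,\mathcal G^\dagger(\pi ZZ^\dagger-{\rm Im}\,x)\mathcal G$ we obtain
\[
1-S^\dagger S=-4\pi\,({\rm Im}\,x)\,Z^\dagger\mathcal G^\dagger\mathcal GZ\ge0 .
\]
So $S$ is analytic and has norm at most one in the lower half plane. For real
$x$ the inelastic probability is $p_\alpha=1-\|S|\alpha\rangle\|^2$. The loss
rate coefficient, averaged over the direction of $\vec k$, is
\begin{equation}
\beta(E,B)=\frac{2\pi\hbar}{m_rk}\sum_\alpha p_\alpha(-bB).
\label{betaE}
\end{equation}

For any constant unitary matrix $S_0$, the function
$v_\alpha(x)={\rm Re}\,\langle\alpha|1-S_0^\dagger S(x)|\alpha\rangle$ is harmonic
and lies between 0 and 2. On the real axis
\begin{equation}
2v_\alpha=p_\alpha+\|(S-S_0)|\alpha\rangle\|^2\ge p_\alpha .
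\label{v}
\end{equation}
Being bounded, it obeys Poisson's formula
\begin{equation}
v_\alpha(x_0-i\gamma)=\frac\gamma\pi\int_{-\infty}^\infty
\frac{v_\alpha(x)\,dx}{(x-x_0)^2+\gamma^2}.
\label{Poisson}
\end{equation}
We use it in two limits, both justified by monotone convergence.

First, take $S_0=S_\infty$ and $x_0=0$, multiply by $\gamma$, and let
$\gamma\to\infty$. Then $\gamma\mathcal G\to i$ strongly, and Eq.~(\ref{S})
gives $\int v_\alpha\,dx=2\pi^2\|Z|\alpha\rangle\|^2$. We sum over $\alpha$ with
$\sum_\alpha|\psi_\alpha|^2=k\,\overline{|\psi_{\vec k}|^2}/(4\pi^2)$. Here
$\psi_{\vec k}$ is the frozen-spin solution with incident wave
$\cos(\vec k\cdot\vec R)$, and the bar averages over $\hat k$.
Equations~(\ref{betaE}) and (\ref{v}) then yield
\begin{equation}
\frac1{\mathcal K}\int_0^\infty\beta(E,B)\,dB
\le\frac1{4\pi b}\int w\,\overline{|\psi_{\vec k}|^2}\,d^3R .
\label{bound1}
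\end{equation}
The right side is what first-order distorted-wave theory gives when it is
summed over all spin-flipped states. No higher-order process or resonance can
raise the integrated loss above it. The bound is linear in $\beta$ and can be
thermally averaged.

Second, take $x_0=bB>k^2$, away from the isolated real eigenvalues of $-L(k)$.
All spin-flipped channels are then closed, and $S$ is unitary and analytic near
$x_0$. Choose $S_0=S(x_0)$, divide Eq.~(\ref{Poisson}) by $\gamma$, and let
$\gamma\to0$. This gives
\[
\frac1\pi\int\frac{v_\alpha\,dx}{(x-x_0)^2}
=i\langle\alpha|S^\dagger\,\partial_xS|\alpha\rangle_{x=x_0}.
\]
Define $\delta(E,B)$ by $\det(S_\infty^\dagger S)=e^{2i\delta}$. The determinant
exists because ${\rm Tr}\,Z^\dagger Z$ is finite. Up to a field-independent
constant, $\delta$ is the sum of the elastic eigenphases of the lowest sublevel.
The sum over $\alpha$ of the right side is $-2\,\partial_x\delta$. Therefore,
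for $g_j\mu_BB>E$,
\begin{equation}
\int_0^\infty\frac{\beta(E,B')\,dB'}{(B+B')^2}
\le-\frac{\mathcal K}{k}\,\frac{\partial\delta(E,B)}{\partial B}.
\label{bound2}
\end{equation}
This bound contains only observables. Its zero-energy form, with
$\mathcal K\,da/dB$ on the right, follows by differentiating
Eq.~(\ref{disp}).

The integrands in Eqs.~(\ref{bound1}) and (\ref{bound2}) are not negative. Both
bounds thus remain true when the integrals are restricted to fields where the
Zeeman effect of real atoms is linear.

\section{Inelastic rate coefficient in a weak field}\label{weak}

We now expand $a(x)$ about $x=0$ without expanding in $U$. Let $F=U\Psi_0$.
Conservation of the total projection makes $P_nF$ proportional to
$e^{in\varphi}$, so its angular average vanishes for $n\ge1$.

The solution $\Psi_0$ is bounded. One iteration of Eq.~(\ref{LS}) gives
$\Psi_0-\chi=O(R^{-1}\ln R)$. Since $\Theta$ is a pure $\ell=2$ function,
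$-\nabla^2(\Theta/R)=6\Theta/R^3$, and a second iteration gives
\begin{gather}
\Psi_0=\chi+\Phi/R+O(R^{-3/2}),\nonumber\\
\Phi=-a(0)\,\chi+\tfrac12d\,\Theta\chi ,\nonumber\\
F=-3d\,\Theta\left(\chi/R^3+\Phi/R^4\right)+O(R^{-9/2}).
\label{F}
\end{gather}

Put $\Delta=G_0(0)-G_0(x)$ and $T=U[1+G_0(x)U]^{-1}$. Subtracting
Eq.~(\ref{LS}) at $x$ and at $0$ gives $F_x=F+T\Delta F$. We insert this
in Eq.~(\ref{adef}) and use the adjoint relation once more. The result is the
identity
\begin{equation}
a(x)-a(0)=\frac{\langle F|\Delta|F\rangle}{4\pi}
+\frac{\langle F|\Delta T\Delta|F\rangle}{4\pi}\equiv I_1+I_2 .
\label{I12}
\end{equation}

\subsection{The nonanalytic terms}

Let $\tilde F$ be the Fourier transform of $F$, and let $\sigma_n(q)$ be the
angular average of $|P_n\tilde F/(4\pi)|^2$. In momentum space
\begin{equation}
I_1=\frac2\pi\sum_{n\ge1}\int_0^\infty\frac{nx\,\sigma_n(q)}{q^2+nx}\,dq .
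\label{I1}
\end{equation}
For $n\ge1$ we may replace $e^{-i\vec q\cdot\vec R}$ by
$\cos(\vec q\cdot\vec R)-1$ in the transform. The three terms of $F$ in
Eq.~(\ref{F}) then contribute at orders $q^0$, $q$, and $q^{3/2}$. The first is
pure $\ell=2$, so only the $\ell=2$ part of the second interferes with it. The
transforms of $Y_{2m}/R^3$ and $Y_{2m}/R^4$ are $-(4\pi/3)Y_{2m}$ and
$-(\pi^2q/4)Y_{2m}$. Hence
\[
\sigma_n=d^2\langle\chi^\dagger\Theta P_n\Theta\chi\rangle
+\frac{3\pi}{8}d^2q\,\langle\chi^\dagger\Theta P_n\Theta\Phi\rangle+O(q^{3/2}),
\]
where the brackets are angular averages, and $\sigma_n$ is bounded at large $q$.

We need the averages
$\langle\cos^2\theta\sin^2\theta\rangle=2/15$,
$\langle\sin^4\theta\rangle=8/15$,
$\langle\zeta\cos^2\theta\sin^2\theta\rangle=4/315$,
$\langle\cos^2\theta\sin^4\theta\rangle=24/315$, and
$\langle\zeta\sin^4\theta\rangle=-32/315$. With Eq.~(\ref{elements}) they give
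$\langle t_1^2\rangle=2j^3/15$, $\langle t_2^2\rangle=2j^2/15$, and
\begin{align*}
\langle\chi^\dagger\Theta N\Theta^2\chi\rangle
={}&\langle t_1^2(t_0+\Theta_{11})+3t_1t_2\Theta_{12}\\
&\quad+2t_2^2(t_0+\Theta_{22})\rangle\\
={}&\tfrac{2}{315}\,j^2(4j^3-j^2-2j-8).
\end{align*}
It follows that
\begin{align*}
\sum_n\sqrt n\,\sigma_n(0)&=A\,(j+\sqrt2),\\
\sum_nn\,\sigma_n'(0)&=-\frac{3\pi}8A\,(j+2)\,[a(0)-a_*],
\end{align*}
where $A=2j^2d^2/15$ and
\begin{equation}
a_*=\frac{4j^3-j^2-2j-8}{42\,(j+2)}\,d .
\label{astar}
\end{equation}

For $x>0$ the integral (\ref{I1}) is
\[
I_1=\sum_n\Big[\sigma_n(0)\sqrt{nx}-\frac{n\sigma_n'(0)}\pi\,x\ln x\Big]+O(x).
\]
For $x=-\kappa^2-i0$ the pole gives exactly
\[
-{\rm Im}\,I_1=\sum_n\sqrt n\,\kappa\,\sigma_n(\sqrt n\,\kappa).
\]

\subsection{The rescattering term}

It remains to show that $I_2$ changes neither of these results. We prove that
$I_2=c'x+O(|x|^{5/4})$ with a real constant $c'$.

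Split $F=-3d\,\Theta\chi/R^3+F'$ and, correspondingly, $\Delta F=\eta+\eta'$.
Solving the $\ell=2$ radial equation gives
\begin{gather*}
\eta=-3d\sum_{n=1,2}\kappa_n\,h(\kappa_nR)\,P_n\Theta\chi ,\\
h(y)=\frac1{6y}-\frac1{y^3}+\frac{3+3y+y^2}{3y^3}\,e^{-y}.
\end{gather*}
For ${\rm Re}\,y\ge0$ we have $|h(y)|\le C\min(|y|,1/|y|)$, where $C$ denotes
constants independent of $x$.

The kernel of $\Delta$ is $D(r)=(1-e^{-\kappa_nr})/(4\pi r)$. It obeys
$|D|\le C\min(|x|^{1/2},1/r)$ and $|dD/dr|\le C|x|$. The function $F'$ is
$O(R^{-3})$ at small $R$ and $O(R^{-4})$ at large $R$. Its spin-flipped
components have zero angular average, so we may subtract $D(R)$ from
$D(|\vec R-\vec R'|)$ under the integral. This gives
\[
|\eta'|\le C\!\int\min(|x|R',|x|^{1/2})\,|F'|\,d^3R'\le C\,\big|x\ln|x|\big| .
\]
At large $R$ we also have $|\eta'|\le C/R$. The same bounds hold for
$\Delta^\dagger F$.

Now write $T=U-UGU$, with $G=(1+G_0U)^{-1}G_0$. Near $x=0$ the operator $G$ is
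uniformly bounded from $X_+$ to $X_-$. Rescaling $R$ by $|x|^{1/2}$ shows that
the $X_+$ norm of $U\Delta F$ is $O(|x|^{5/8})$. The term with $G$ is therefore
$O(|x|^{5/4})$. In the term with $U$ alone, the parts that contain $\eta'$ are
$O(|x|^{3/2}\ln|x|)$. The part in which $U$ is replaced by its nondipolar
remainder is $O(x^2\ln|x|)$.

What is left is the dipolar tail between two factors of $\eta$. It is a
combination of the absolutely convergent integrals
\[
\kappa_n\kappa_{n'}\int_0^\infty h(\kappa_nR)\,h(\kappa_{n'}R)\,\frac{dR}R
\]
with real coefficients. For $x>0$, rescaling $R$ shows that each integral is a
real constant times $x$. Each is analytic for ${\rm Im}\,x<0$ and continuous up
to the real axis. The same expression therefore holds for $x<0$, which proves
the claim.

Collecting terms, with $\kappa=\sqrt{bB}$, we obtain
\begin{align}
\beta(B)={}&\frac{8\pi\hbar}{m_r}A\kappa\,\Big\{j+\sqrt2\nonumber\\
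&-\frac{3\pi}8(j+2)[a(0)-a_*]\,\kappa+O(\kappa^{3/2})\Big\}
\label{betalow}
\end{align}
and
\begin{align}
a(B)={}&a(0)+A(j+\sqrt2)\,\kappa\nonumber\\
&+\tfrac38A(j+2)[a(0)-a_*]\,\kappa^2\ln\kappa^2+O(\kappa^2).
\label{alow}
\end{align}

The leading term of Eq.~(\ref{betalow}) is the zero-energy Born rate
\cite{Hensler2003}, which is thus asymptotically exact however large the
magnetic moment is. The term in $a(0)$ is the first-order effect of the $s$-wave
node, known from Ref.~\cite{Pasquiou2010}. The length $a_*$ is the additional
contribution of the dipolar force acting twice, and it has the same order in
$B$. To this order the anisotropic dispersion enters only through the value of
$a(0)$.

Equation~(\ref{alow}) also shows that the constant $\mathcal K$ in the
zero-energy form of Eq.~(\ref{bound2}) cannot be lowered. As $B\to0$ the slope
$da/dB$ diverges while the pole terms stay finite, so the ratio of the two
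sides tends to one.

\section{Rate coefficients for dysprosium}\label{rates}

For $j=8$, Eq.~(\ref{astar}) gives $a_*=14d/3$. With $B$ in gauss we write
Eqs.~(\ref{betalow}) and (\ref{alow}) as
\begin{align*}
\beta&=\beta_1\sqrt B\,\big\{1-\xi\,[a(0)-a_*]\sqrt B+\dots\big\},\\
a&=a(0)+a_1\sqrt B+\dots
\end{align*}
Table~\ref{numbers} lists the coefficients. They depend only on the mass and
the $g$ factor. For $a(0)$ near $100\,a_0$, the length $a_*$ removes more than a
quarter of the first-order correction. The expansions are asymptotic. They
require $\kappa j^2d\ll1$, or $B\ll80$ mG, a field well below the first
resonance, and $E\ll g_j\mu_BB$.

\begin{table}[b]
\caption{Universal weak-field coefficients of bosonic Dy and the constant
$\mathcal K$ of the dispersion relation. Here $a_0$ is the Bohr radius.}
\begin{tabular}{l|c|c}
\hline
 & $^{162}$Dy & $^{164}$Dy\\
\hline
$d$ ($a_0$) & 6.058 & 6.133\\
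$a_*$ ($a_0$) & 28.3 & 28.6\\
$a_1$ ($a_0\,{\rm G}^{-1/2}$) & 26.0 & 26.8\\
$\beta_1$ ($10^{-11}\,{\rm cm^3\,s^{-1}\,G^{-1/2}}$) & 2.72 & 2.77\\
$\xi$ ($a_0^{-1}\,{\rm G}^{-1/2}$) & 0.0110 & 0.0111\\
$\mathcal K$ ($10^{-12}\,{\rm cm^3\,s^{-1}}\,a_0^{-1}$) & 3.28 & 3.24\\
\hline
\end{tabular}
\label{numbers}
\end{table}

At higher fields Eq.~(\ref{disp}) turns elastic data into a limit on the loss.
Choose $B_1<B_2$ and let $a_{\rm bg}$ be the scattering length with at least all
poles between these fields subtracted. Each remaining pole adds
$s_i(B_2-B_1)/[(B_1-B_i)(B_2-B_i)]\ge0$ to $a_{\rm bg}(B_2)-a_{\rm bg}(B_1)$.
Therefore
\begin{equation}
\bar\beta\le\mathcal K\,\frac{a_{\rm bg}(B_2)-a_{\rm bg}(B_1)}{\ln(B_2/B_1)} ,
\label{twopoint}
\end{equation}
where
\[
\bar\beta=\frac{B_2-B_1}{\ln(B_2/B_1)}\int_0^\infty\frac{\beta(B)\,dB}{(B+B_1)(B+B_2)}
\]
is a normalized average of the loss rate coefficient. No molecular potential
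enters this inequality.

As an illustration, the reported background scattering lengths of $^{162}$Dy are
$122\,a_0$ to $136\,a_0$ near 1.5 G and $140\,a_0$ near 5 G
\cite{Tang2015,Lecomte2025,Bottcher2019,Veschambre2026}. If we identify them with
$a_{\rm bg}$, the largest difference of central values, $18\,a_0$, gives
$\bar\beta\le4.9\times10^{-11}$ cm$^3$/s.

This limit lies below both earlier estimates. At zero energy the universal model
predicts $\beta=8\pi\hbar\bar a/m_r$, with
$\bar a=0.478\,(2m_rC_6/\hbar^2)^{1/4}$ \cite{Idziaszek2010}. For the isotropic
$C_6=1873$ a.u.\ of Ref.~\cite{KP} this is $7.6\times10^{-11}$ cm$^3$/s, which
would require a drift of at least $28\,a_0$. The Born formula gives
$\bar\beta=7.2\times10^{-11}$ cm$^3$/s and would require $26\,a_0$. Present
scattering lengths are uncertain by about $10\,a_0$, so the data do not yet
exclude either value. A drift measured to $1\,a_0$ would fix the limit to
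$3\times10^{-12}$ cm$^3$/s.

Independently of any data, a field-independent universal rate cannot describe
the stretched state at all fields. It violates Eq.~(\ref{betalow}) as $B\to0$
and makes the integral in Eq.~(\ref{sum}) diverge.

\section{Conclusion}

We have shown that spin relaxation in the highest Zeeman sublevel of
dysprosium and elastic scattering in the lowest are described by one analytic
function of magnetic field. The resulting dispersion relation, sum rule, and
bounds include the dispersion and dipolar anisotropies together and to all
orders. They can be used to test coupled-channel calculations and to limit
inelastic rates by elastic measurements. In weak fields we have obtained the
exact first correction to the Born rate and a square-root cusp in the
scattering length. The derivations apply equally to other magnetic bosons
without nuclear spin, such as the even isotopes of Cr and Er.

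We have not recalculated the dispersion coefficients, and at fields of a few
gauss we obtain averages and bounds rather than the rate at a single field. The
method also requires a stretched state, since otherwise the Zeeman energies of
the other channels do not all have the same sign. It therefore does not decide
the origin of the loss measured for the spin mixture of Ref.~\cite{Lu2010}. The
most direct test would be a measurement of $a(B)$ for $m=-8$ and $\beta(B)$ for
$m=+8$ in the same isotope.

\end{document}
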